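\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cinf}{C^\infty}
\newcommand{\nh}{\tfrac{n}{2}}
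\newcommand{\la}{\lambda}

\begin{document}
\title[Existence of resonances]{A short proof of the existence of resonances on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence results of Borthwick and Wang for resonances of smooth, compactly supported potentials on hyperbolic space. One Fredholm determinant, which compares resonances with eigenvalues on a compact manifold, replaces the scattering matrix, the wave trace, and the asymptotics of the scattering phase.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Borthwick-Wang \cite{BW} on the resonances of Schr\"odinger operators on $\Hn$, $n \ge 1$. Before their work, sharp upper bounds on the resonance count were known \cite{B08,B10}, but the matching lower bounds \cite{BC} applied only to special or generic potentials.

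For $V \in \cinf_0(\Hn,\bbR)$, and with $\Delta$ the positive Laplacian, we write
\[
P_V := \Delta + V - \tfrac{n^2}4, \qquad R_V(\la) := (P_V + \la^2)^{-1}.
\]
The customary spectral parameter is $s = \nh + \la$. The resolvent continues meromorphically from $\re \la > 0$ to $\bbC$, and its poles are the resonances. We denote by $\calR_V$ the set of resonances, in which $\zeta$ is listed
\[
m_V(\zeta) := \rank \res_\zeta R_V(\la)
\]
times, and by $N_V(r)$ the number of its elements with $|\zeta| \le r$. Resonance sets are always compared with multiplicities. The free set $\calR_0$ is infinite when the dimension $n+1$ is even and empty when it is odd.

\begin{theorem}[Borthwick-Wang]\label{main.thm}
Let $V \in \cinf_0(\Hn,\bbR)$.
\begin{enumerate}[label=(\roman*), parsep=4pt]
\item Suppose that $n+1$ is even or $n+1 = 3$. If $\calR_V = \calR_0$, then $V=0$.
\item Suppose that $n+1$ is even and $V \ne 0$. If $n+1=2$ assume that $\int V\,dg \ge 0$, and if $n+1=4$ assume that $\int V\,dg \ne 0$. Then $\calR_V$ and $\calR_0$ differ by infinitely many points.
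\item Suppose that $n+1$ is odd and $\calR_V \ne \emptyset$. Then $\calR_V$ is infinite, and
\begin{equation}\label{limsup}
\limsup_{r\to\infty} \frac{N_V(r)}{r} > 0.
\end{equation}
\end{enumerate}
\end{theorem}

Part (iii) needs a comment. In \cite[Thm.~1.1]{BW} its conclusion is printed as $N_V(r) \ne O(r)$. The result being summarized there, the last theorem of \cite[\S9.2]{BW}, asserts \eqref{limsup}, that is, $N_V(r) \ne o(r)$. So does the Euclidean theorem of S\'a Barreto \cite{SB} on which its proof rests. We therefore take the $O$, which also appears in that proof, to be a misprint for $o$. Read literally, it would say that $N_V(r)/r$ is unbounded, and we do not prove this stronger assertion. It cannot follow just from the factorization of the scattering determinant and the expansion of the scattering phase, since both are also valid for smooth potentials on the line, where the count grows linearly \cite{Z87}.

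The argument in \cite{BW} passes through a Birman-Krein formula, a Poisson formula based on the factorization from \cite{B08,B10}, a wave parametrix, and a high-energy expansion of the scattering phase. We use none of these, and we need no prior bound on $N_V(r)$. Instead we place the potential on a compact manifold and form a determinant whose divisor records the resonances together with the eigenvalues of the compact problem. This determinant involves the free resolvent kernel only off the diagonal. One estimate of that kernel shows that the determinant has finite order and tends to $1$ exponentially as $\la \to +\infty$. Hadamard's theorem then turns the compact heat expansion into an expansion of an absolutely convergent sum over resonances (Theorem~\ref{exp.thm}), from which all three parts of Theorem~\ref{main.thm} follow. Apart from textbook analysis, we quote only the basic facts about $R_0(\la)$, the Gohberg-Sigal factorization, and the heat expansion on a closed manifold.

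Several of the ideas are borrowed. Compact reference operators come from Sj\"ostrand-Zworski \cite{SZ}, and a trace formula for resonances that avoids the scattering matrix was given by Sj\"ostrand \cite{Sj}. The estimation of determinants through singular values follows \cite{M83,Z89,GZ95b}. The closest precedent for reading heat invariants from a Hadamard product as $\la \to +\infty$ is in Borthwick-Judge-Perry \cite{BJP} and Borthwick-Perry \cite[\S4]{BP}, who use zeta-regularized determinants for metric perturbations. The use of the first two invariants, and of the missing constant term in odd dimensions, goes back to the Euclidean theory \cite{M95,SBZ,Ch,SB}. The parity argument in dimension two is adapted from \cite{BW}.

In \S\ref{res.sec} we estimate the free resolvent kernel and introduce the compact manifold. Multiplicities are treated in \S\ref{mult.sec} and the determinant in \S\ref{det.sec}. The heat expansion is brought in in \S\ref{heat.sec}, and Theorem~\ref{main.thm} is deduced in \S\ref{exist.sec}.

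\section{The resolvent}\label{res.sec}

A meromorphic family of operators is always understood to have polar coefficients of finite rank. The letters $C$ and $c$ denote positive constants that may change from line to line.

Let $r$ be the distance from a fixed origin and $\rho := 1/\cosh r$. We use the following facts from \cite{GZ95a,GZ95b}; see also \cite[\S3]{BG}. For each $N>0$, the family $R_0(\la): \rho^N L^2 \to \rho^{-N}L^2$ is meromorphic in $\re\la > -N$. Its poles lie in $-\nh - \bbN_0$, there are none if $n+1$ is odd, and $N_0(r) = O(r^{n+1})$. Off the diagonal its kernel is $G_\la(\cosh d(z,w))$, where
\begin{equation}\label{G.def}
G_\la(x) := \frac{1}{2\pi^{n/2}} \sum_{j=0}^\infty
\frac{\Gamma(\la + \frac n2 + 2j)}{j!\,\Gamma(\la+j+1)}\, (2x)^{-\la - \frac n2 - 2j}.
\end{equation}

By elliptic regularity $VR_0(\la)$ is compact on $\rho^N L^2$, and its norm is small for large positive $\la$. The analytic Fredholm theorem thus continues $R_V(\la)$ through the identity
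\begin{equation}\label{res.id}
R_V(\la)(1 + VR_0(\la)) = R_0(\la).
\end{equation}

\begin{lemma}\label{G.lemma}
Let $\Omega$ be a closed disk in $\{\re x > 1\}$ and let $\varepsilon>0$. For $\dist(\la, -\nh-\bbN_0) \ge \varepsilon$, the function $G_\la$ is holomorphic near $\Omega$ and
\[
\|G_\la\|_\Omega := \sup_\Omega |G_\la| \le Ce^{C|\la|}.
\]
In the half-strip $\re\la \ge 0$, $|\im \la| \le 1$, we have $\|G_\la\|_\Omega \le Ce^{-c\re\la}$.
\end{lemma}

\begin{proof}
The $j$-th coefficient in the sum \eqref{G.def} equals
\[
\frac{(\la+j+1)\cdots(\la+2j)}{j!} \cdot \frac{\Gamma(\la+2j+\frac n2)}{\Gamma(\la+2j+1)}.
\]
With $l = \lceil |\la| \rceil$, the first factor has modulus at most $\binom{l+2j}{j} \le 2^{l+2j}$. The second is $O((1+|\la|+j)^{n/2})$, by Stirling's formula and the reflection formula. Since $\min_\Omega |x| > 1$, summing over $j$ gives
\[
|G_\la(x)| \le C (1+|\la|)^{n/2}\, 2^{|\la|}\, |(2x)^{-\la}|, \qquad x \in \Omega.
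\]
This proves the first bound. The second follows because $2^{|\la|}|(2x)^{-\la}| \le C|x|^{-\re\la}$ in the half-strip.
\end{proof}

We also need two standard consequences of self-adjointness.

\begin{lemma}\label{sa.lemma}
Every resonance satisfies $\re\zeta \le \|V\|_\infty^{1/2}$, and $R_V(\la)$ has at most a simple pole at $\la=0$.
\end{lemma}

\begin{proof}
The first claim holds because $P_V \ge -\|V\|_\infty$. As $\la\to 0$ along $\arg\la = \pi/4$, the spectral theorem shows that $\la^2R_V(\la)$ converges strongly to the projection onto the $L^2$ kernel of $P_V$. So it suffices to show that this kernel is trivial.

Suppose that $u \in L^2$ and $P_Vu=0$. For large $r$, each spherical harmonic coefficient $v(r)$ of $(\sinh r)^{n/2}u$ is square integrable and solves $v'' = \beta v/\sinh^2 r$ for some constant $\beta$. This equation has a basis of solutions asymptotic to $1$ and $r$, so $v=0$. Hence $u$ has compact support, and $u=0$ by unique continuation.
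\end{proof}

Now fix a ball $B \supset \supp V$ and a cutoff $\psi \in \cinf_0(\Hn)$ equal to $1$ near $\overline B$. Let $M$ be an $(n+1)$-sphere with a smooth metric, chosen so that $M$ contains an isometric copy of a ball around $\supp\psi$. We regard $V$ and $\psi$ also as functions on $M$, and set
\[
\tilde P_V := \Delta_M + V - \tfrac{n^2}4, \qquad \tilde R_V(\la) := (\tilde P_V + \la^2)^{-1}.
\]
Let $\mu_j$ be the eigenvalues of $\tilde P_V$, repeated with multiplicity. The analog of $\calR_V$ is the set $\tilde\calR_V$ of roots of the polynomials $\la^2 + \mu_j$, with multiplicities denoted by $\tilde m_V(\zeta)$. Each eigenvalue contributes two roots, even if it is zero. By Weyl's law, $\tilde\calR_V$ has $O(r^{n+1})$ elements with $|\zeta| \le r$. Finally, we put
\[
\nu := m_V - m_0, \qquad \tilde\nu := \tilde m_V - \tilde m_0.
\]

\section{Multiplicities}\label{mult.sec}

We first recall the theorem of Gohberg-Sigal \cite{GS}; see also \cite[\S C.4]{DZ}. Let $A(\la)$ be a meromorphic family on a Hilbert space $\calH$, with $A(\la)$ invertible and $A(\la)-1$ compact in a punctured neighborhood of $\zeta$. Then $A = U_1\Lambda U_2$, where $U_1,U_2$ are holomorphic and invertible near $\zeta$, and
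\[
\Lambda(\la) = \operatorname{diag}\bigl((\la-\zeta)^{k_1},\dots,(\la-\zeta)^{k_l}\bigr) \oplus 1
\]
for some integers $k_j$ and some splitting $\calH = \bbC^l \oplus \calH'$. The integer
\begin{equation}\label{ord.def}
\ord_\zeta A := \sum_j k_j = \tr\res_\zeta (A^{-1}A')
\end{equation}
is additive under products. If $A-1$ is meromorphic in trace norm, then $\ord_\zeta A$ is the order of vanishing of $\det A$ at $\zeta$.

Let $\calO$ be the space of germs at $\zeta$ of holomorphic $\calH$-valued functions. If $L$ and $AL$ are both subspaces of finite codimension in $\calO$, then
\begin{equation}\label{ord.codim}
\ord_\zeta A = \codim AL - \codim L.
\end{equation}
To see this we may assume that $A = \Lambda$, since $U_1,U_2$ are automorphisms of $\calO$. Then $L$ is contained in $L' := \calO \cap \Lambda^{-1}\calO$. The spaces $L'$ and $\Lambda L'$ have codimensions $\sum \max(-k_j,0)$ and $\sum\max(k_j,0)$, and $L'/L \cong \Lambda L'/\Lambda L$, which gives \eqref{ord.codim}.

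\begin{proposition}\label{mult.prop}
For every $\zeta\in\bbC$, the families $1+VR_0$ and $1+V\tilde R_0$ on $L^2(B)$ satisfy
\[
\ord_\zeta (1+VR_0) = \nu(\zeta), \qquad \ord_\zeta(1+V\tilde R_0) = \tilde\nu(\zeta).
\]
\end{proposition}

\begin{proof}
Let $A = 1+VR_0$ act on $\calH = \rho^NL^2$, with $N$ large. The operator $A^{-1}A' = (1-VR_V)VR_0'$ has range in $L^2(B)$. By \eqref{ord.def}, the order is therefore the same on $\calH$ as on $L^2(B)$.

Let $L_V$ be the space of meromorphic $\calH$-valued germs $f$ for which $R_Vf$ is holomorphic at $\zeta$. We have $L_V \subset \calO$, because $f = (P_V+\la^2)R_Vf$, and $L_V = AL_0$ by \eqref{res.id}. In view of \eqref{ord.codim}, it suffices to prove that $\codim L_V = m_V(\zeta)$ for every potential, including $V=0$.

Write the polar part of $R_V$ as $\sum_{j=1}^J A_j(\la-\zeta)^{-j}$, and set $A_j=0$ for $j>J$. We claim that there is a polynomial $q$ such that
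\begin{equation}\label{Aj}
A_{j+1} = q(P_V)A_j = A_j\,q(P_V) \quad\text{on }\cinf_0(\Hn), \qquad j \ge 1.
\end{equation}
For $\zeta=0$ we take $q=0$, by Lemma~\ref{sa.lemma}. For $\zeta\ne0$ the function $-\la^2$ is a local coordinate, so we can arrange that $q(-\la^2) = \la-\zeta + O((\la-\zeta)^J)$. Since $q(P_V) - q(-\la^2)$ is divisible by $P_V+\la^2$, both $q(P_V)R_V$ and $R_V\,q(P_V)$ have the same polar part as $(\la-\zeta)R_V$. This proves \eqref{Aj}.

The codimension of $L_V$ is the dimension of the space of polar parts of $R_Vf$, for $f \in \calO$. By the first equality in \eqref{Aj}, which extends to $\calH$ by density, such a polar part is determined by its residue. These residues fill the space $\sum_j \ran A_j$. As the $A_j$ have finite rank, the second equality in \eqref{Aj} shows that this space is $\ran A_1$. Hence $\codim L_V = m_V(\zeta)$.

On $M$ the same reduction applies, with $\calH = L^2(M)$. Here $\tilde R_Vf$ is holomorphic exactly when the coefficient of $f(\la)$ along the $j$-th eigenfunction is divisible by $\la^2+\mu_j$ for each $j$. This imposes $\tilde m_V(\zeta)$ independent conditions on $f \in \calO$.
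\end{proof}

\section{Relative determinant}\label{det.sec}

In this section we compare the resonances with the spectrum on $M$. From now on we fix $p := n+4$.

\begin{theorem}\label{compare.thm}
For large positive $\la$, the sums
\[
Z(\la) := \sum_\zeta \frac{\nu(\zeta)}{(1-\zeta/\la)^{p}}, \qquad
\tilde Z(\la) := \sum_\zeta \frac{\tilde\nu(\zeta)}{(1-\zeta/\la)^{p}}
\]
converge absolutely, and $Z(\la) = \tilde Z(\la) + O(e^{-c\la})$.
\end{theorem}

To set up the proof, define
\[
E(\la) := [\Delta,\psi]R_0(\la): L^2(B) \to L^2(M).
\]
On $L^2(B)$ we have $(\tilde P_0+\la^2)\psi R_0 = 1 + E$. Applying $V\tilde R_0$ gives $VR_0 = V\tilde R_0 + V\tilde R_0E$. Since $V\tilde R_0 = (1+V\tilde R_0)V\tilde R_V$, we obtain the factorization on $L^2(B)$,
\begin{equation}\label{factor}
1 + VR_0 = (1+V\tilde R_0)(1+T), \qquad T := V\tilde R_VE.
\end{equation}

\begin{lemma}\label{sing.lemma}
There is a closed disk $\Omega \subset \{\re x>1\}$ such that, for $\la \notin -\nh-\bbN_0$, the singular values of $E(\la)$ satisfy
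\[
s_j(E(\la)) \le C\,\|G_\la\|_\Omega \exp\bigl(-cj^{1/(n+2)}\bigr).
\]
\end{lemma}

\begin{proof}
The kernel of $E(\la)$ is obtained by applying the first-order operator $[\Delta,\psi]$, in the variable $z$, to $G_\la(\cosh d(z,w))$. For $z \in \supp d\psi$ and $w \in B$, the values of $\cosh d(z,w)$ lie in a compact interval $I \subset (1,\infty)$. Let $\Omega$ be a disk with the same center as $I$ and slightly larger diameter. By Cauchy's estimates, the Taylor polynomial of $G_\la$ of degree less than $k$ at this center approximates $G_\la$ in $C^1(I)$ to within $C\|G_\la\|_\Omega\, e^{-ck}$.

In the hyperboloid model, $\cosh d(z,w)$ is linear in $w \in \bbR^{n+2}$. Replacing $G_\la$ by its Taylor polynomial thus yields an operator of rank at most $k^{n+2}$. Hence $s_j(E(\la)) \le C\|G_\la\|_\Omega\, e^{-ck}$ whenever $j > k^{n+2}$, for each $k \in \bbN_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare.thm}]
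By Lemmas~\ref{G.lemma} and \ref{sing.lemma}, the meromorphic family $T(\la)$ is locally bounded in trace norm off a discrete set, so it is meromorphic in trace norm. Define
\[
D(\la) := \det(1+T(\la)).
\]
By \eqref{factor} and Proposition~\ref{mult.prop}, $D$ vanishes to order $\nu(\zeta)-\tilde\nu(\zeta)$ at $\zeta$. Let $H$ be the canonical product with zero set $\calR_0 \cup \tilde\calR_V$, multiplicities being added. It has order at most $n+1$, and $HD$ is entire with zero set $\calR_V \cup \tilde\calR_0$.

We next bound $D$ on a sequence of circles. For each large integer $k$, choose $r_k \in [k+\frac18,k+\frac38]$ so that
\[
\bigl|r_k^2 - |\mu_j|\bigr| \ge k^{-n-1} \quad\text{for all } j.
\]
This is possible because the available values of $r_k^2$ fill an interval of length greater than $k/2$, while by Weyl's law the excluded values have measure $O(1)$. On the circle $|\la| = r_k$ we have $\|\tilde R_V(\la)\| \le k^{n+1}$ and $\dist(\la,-\nh-\bbN_0)\ge\frac18$. Lemmas~\ref{G.lemma} and \ref{sing.lemma} and Weyl's inequality then give
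\[
\log|D(\la)| \le \sum_{j=1}^\infty \log\Bigl(1 + \exp\bigl(Ck - cj^{1/(n+2)}\bigr)\Bigr) = O(k^{n+3}).
\]
Indeed, the terms with $j \le (2Ck/c)^{n+2}$ are each $O(k)$, and the others have a bounded sum. By the maximum principle, $HD$ has order at most $n+3 < p$. Hadamard's factorization theorem, applied to $HD$ and $H$, now yields
\begin{equation}\label{hadamard}
\frac{(-1)^{p-1}}{(p-1)!}\,\partial_\la^p \log D(\la) = \sum_\zeta \frac{\nu(\zeta) - \tilde\nu(\zeta)}{(\la-\zeta)^p},
\end{equation}
with absolute convergence over each of the sets $\calR_V$, $\calR_0$, $\tilde\calR_V$, $\tilde\calR_0$.

Finally, let $|\im\la| \le 1$ and $\re\la\to+\infty$. Then $\tilde R_V(\la)$ is bounded, so the same two lemmas show that the trace norm of $T(\la)$ is $O(e^{-c\re\la})$. Hence $\log D(\la) = O(e^{-c\re\la})$. By Cauchy's estimates, the left side of \eqref{hadamard} is $O(e^{-c\la})$ on the real axis. Multiplying by $\la^p$ completes the proof.
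\end{proof}

\section{Heat trace}\label{heat.sec}

On the closed manifold $M$, with scalar curvature $\kappa$ and a smooth potential $W$, the heat trace has an expansion as $t \to 0$,
\[
\tr e^{-t(\Delta_M+W)} \sim (4\pi t)^{-\frac{n+1}2}\sum_{k=0}^\infty b_kt^k.
\]
Here $b_0$ is the volume and, up to terms independent of $W$,
\[
b_1 = -\int_M W\,dg, \qquad b_2 = \int_M \bigl(\tfrac12W^2 - \tfrac16\kappa W\bigr)\,dg;
\]
see Gilkey \cite[\S4.1]{Gi}. We subtract the cases $W = V-\frac{n^2}4$ and $W = -\frac{n^2}4$, and use $\kappa = -n(n+1)$ on $\supp V$, to obtain
\begin{equation}\label{theta}
\theta(t) := \tr\bigl[e^{-t\tilde P_V} - e^{-t\tilde P_0}\bigr] \sim \sum_{k=1}^\infty a_k\,t^{k-\frac{n+1}2},
\end{equation}
where
\begin{equation}\label{a12}
\begin{split}
a_1 &= -(4\pi)^{-\frac{n+1}2}\int V\,dg, \\
a_2 &= \tfrac12(4\pi)^{-\frac{n+1}2}\int \Bigl[V^2 + \frac{n(2-n)}6V\Bigr]\,dg.
\end{split}
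\end{equation}
In particular, $a_1=a_2=0$ implies $V=0$. For $n=2$, the condition $a_2=0$ is enough.

\begin{theorem}\label{exp.thm}
As $\la\to+\infty$,
\begin{equation}\label{Z.exp}
\sum_\zeta \frac{m_V(\zeta)-m_0(\zeta)}{(1-\zeta/\la)^p} \sim \sum_{k=1}^\infty c_ka_k\,\la^{n+1-2k},
\end{equation}
where the $c_k$ depend only on $n$ and $k$. If $n+1$ is even, then $c_k\ne0$ for all $k$, and $c_{(n+1)/2} = 2$. If $n+1$ is odd, then $c_k=0$ precisely when $2k<n+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{compare.thm} it suffices to expand $\tilde Z(\la)$. If $\pm\zeta$ are the roots associated to an eigenvalue $\mu$, then for $\la^2>-\mu$,
\begin{equation}\label{laplace}
\frac1{\la-\zeta} + \frac1{\la+\zeta} = \int_0^\infty 2\la e^{-\la^2t}e^{-\mu t}\,dt.
\end{equation}
The operator $\mathcal L := \la^p(-\partial_\la)^{p-1}/(p-1)!$ takes $(\la-\zeta)^{-1}$ to $(1-\zeta/\la)^{-p}$. Also,
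\[
\mathcal L\bigl(2\la e^{-\la^2t}\bigr) = \la^2Q(\la^2t)e^{-\la^2t}
\]
for a polynomial $Q$. Since $\mathcal L$ annihilates $1,\la,\dots,\la^{p-2}$, we have $Q(y) = O(y^{p/2-1})$ as $y \to 0$.

Apply $\mathcal L$ to \eqref{laplace} and sum over the eigenvalues of $\tilde P_V$ and of $\tilde P_0$. Each heat trace is $O(t^{-(n+1)/2}e^{Ct})$, so for large $\la$ Fubini's theorem gives
\[
\tilde Z(\la) = \int_0^\infty Q(y)e^{-y}\,\theta(y/\la^2)\,dy.
\]
The error in \eqref{theta} after the terms with $k<K$ is $O(t^{K-(n+1)/2}e^{Ct})$ for all $t>0$. We may therefore integrate term by term, which proves \eqref{Z.exp} with
\[
c_k = \gamma\bigl(k-\tfrac{n+1}2\bigr), \qquad \gamma(\alpha) := \int_0^\infty Q(y)e^{-y}y^\alpha\,dy.
\]

The function $\gamma$ is holomorphic for $\re\alpha>-p/2$. For $\alpha>0$, applying $\mathcal L$ to the identity $\int_0^\infty 2\la e^{-\la^2t}t^\alpha\,dt = 2\Gamma(\alpha+1)\la^{-2\alpha-1}$ shows that
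\[
\gamma(\alpha) = \frac{2\,\Gamma(\alpha+1)}{(p-1)!}\,(2\alpha+1)(2\alpha+2)\cdots(2\alpha+p-1).
\]
By analytic continuation this holds for all $\alpha>-p/2$. Thus $\gamma(0)=2$ and $\gamma(\alpha)>0$ for $\alpha \ge 0$. At a negative integer in this range the simple pole of $\Gamma(\alpha+1)$ cancels a simple zero of the product, so $\gamma(\alpha)\ne0$. At $\alpha = -\frac12,-\frac32,\dots$ the zero is not cancelled.
\end{proof}

\section{Existence of resonances}\label{exist.sec}

We now deduce Theorem~\ref{main.thm} from the expansion \eqref{Z.exp} of $Z(\la)$.

\subsection{Even dimensions}
If $\calR_V=\calR_0$, then $Z=0$. Since $c_1$ and $c_2$ are nonzero, $a_1=a_2=0$ and hence $V=0$. This proves (i) in even dimensions.

\begin{proof}[Proof of Theorem~\ref{main.thm}(ii)]
Suppose that $\nu$ has finite support. Then for large $\la$,
\begin{equation}\label{moments}
Z(\la) = \sum_{l=0}^\infty \binom{p+l-1}{l}\la^{-l}\sum_\zeta \nu(\zeta)\zeta^l.
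\end{equation}
No positive powers occur, so \eqref{Z.exp} gives $a_k=0$ for $2k<n+1$. By \eqref{a12}, this means that $V=0$ if $n+1\ge6$, and that $\int V\,dg=0$ if $n+1=4$. Both conclusions contradict the hypotheses.

Now let $n+1=2$. Only even powers occur in \eqref{Z.exp}, so $\sum\nu(\zeta)\zeta^l=0$ for odd $l$. All moments of the finitely supported function $\nu(\zeta)-\nu(-\zeta)$ therefore vanish, and so $\nu$ is even. For $\re\zeta\ge0$ we have $\nu(\zeta) = m_V(\zeta)\ge0$, and hence $\nu\ge0$ everywhere. On the other hand, the constant terms in \eqref{Z.exp} and \eqref{moments} give
\[
\sum_\zeta\nu(\zeta) = 2a_1 = -\frac1{2\pi}\int V\,dg \le 0.
\]
Thus $\nu=0$, and (i) gives the contradiction $V=0$.
\end{proof}

\subsection{Odd dimensions}
Here $\nu=m_V$. If $n+1=3$ and $\calR_V$ is empty, then $a_2=0$ because $c_2\ne0$, and so $V=0$. This completes the proof of (i). For (iii) we need only the bound
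\begin{equation}\label{Z.odd}
Z(\la) = O(\la^{-1}),
\end{equation}
which holds in every odd dimension by Theorem~\ref{exp.thm}.

\begin{proof}[Proof of Theorem~\ref{main.thm}(iii)]
We assume that $N_V(r)=o(r)$, which includes the case of a finite set, and show that $\calR_V$ is empty. Fix $b>\|V\|_\infty^{1/2}$ and let $\eta$ run over the points $b-\zeta$, $\zeta\in\calR_V$. Their counting function is also $o(r)$. By Lemma~\ref{sa.lemma} we have $\re\eta>0$, so $|x+\eta|\ge\max(x,|\eta|)$ for $x>0$.

For $j\ge2$, the sums
\[
S_j(x) := \sum_\eta (x+\eta)^{-j}
\]
converge absolutely, tend to zero as $x\to\infty$, and satisfy $S_j' = -jS_{j+1}$. Setting $\la=x+b$ in \eqref{Z.odd} gives $S_p(x) = O(x^{-p-1})$. Repeated integration from infinity then gives $S_2(x) = O(x^{-3})$. Integrating once more, we have for $1\le x\le y$,
\[
\re\sum_\eta \Bigl(\frac1{x+\eta} - \frac1{y+\eta}\Bigr) \le \frac{C}{x^2}.
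\]
Each summand has modulus at most $y/|\eta|^2$, so splitting the sum at $|\eta|=y$ yields
\[
\sum_{|\eta|\le y}\re\frac1{x+\eta} \le \frac C{x^2} + \frac{\#\{|\eta|\le y\}}{y} + y\sum_{|\eta|>y}\frac1{|\eta|^2}.
\]
The last two terms tend to zero as $y\to\infty$, because the counting function is $o(r)$. All terms on the left are positive, so each $\eta$ satisfies
\[
\re\frac1{x+\eta}\le\frac C{x^2} \quad\text{for all } x\ge1.
\]
The left side is asymptotic to $1/x$ as $x\to\infty$, so no such $\eta$ exists.
\end{proof}

\end{document}
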